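\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\on}{\operatorname}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dm}{d_{\boldsymbol{m}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Mirror symmetry for parabolic Higgs bundles]{Mirror symmetry for parabolic Higgs bundles via a norm equation on spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shen's theorem that the moduli spaces of strongly parabolic $\on{SL}_n$- and $\on{PGL}_n$-Higgs bundles satisfy topological mirror symmetry, and that the $E$-polynomial of the $\on{GL}_n$-moduli space does not depend on the degree. We integrate $p$-adically on the $\on{GL}_n$-moduli space alone. There mirror symmetry splits into one identity for each $n$-torsion line bundle, and each identity comes from a norm equation on the spectral curve. Prym varieties and the duality between torsors and gerbes are not needed.
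\end{abstract}
\maketitle

\section{Introduction}

\subsection{The conjecture of Hausel and Thaddeus}
Hausel and Thaddeus \cite{HT} conjectured that the Hodge numbers of a smooth moduli space of $\on{SL}_n$-Higgs bundles equal the stringy Hodge numbers, twisted by a gerbe, of its $\on{PGL}_n$-counterpart. Groechenig, Wyss and Ziegler \cite{GWZ} proved this by writing both sides as $p$-adic integrals and comparing them fiber by fiber over the Hitchin base. Other proofs use motivic integration \cite{LW}, or support theorems and vanishing cycles \cite{MS}.

For parabolic Higgs bundles, Gothen and Oliveira \cite{GO} treated full flags in ranks $2$ and $3$. Arbitrary ranks and flags were treated by Su, Wang and Wen \cite{SWW} for the canonical twist, and by Shen \cite{Shen} in general. Both of these papers rely on the theory of dual Hitchin systems in \cite{GWZ}. Our purpose is to prove Shen's theorem without that theory.

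\subsection{The parabolic case}
Let $X$ be a smooth projective curve of genus $g$ and $D$ a non-empty finite set of rational points of $X$. Let $M$ be a line bundle which is either the canonical bundle $K$ or has degree greater than $2g-2$. Fix a rank $n\geq 2$ (the case $n=1$ is trivial) and, for each $q\in D$, positive integers $\boldsymbol m^q=(m^q_1,m^q_2,\dots)$ with sum $n$. Put
\[
\delta_q=\sum_i\binom{m_i^q}{2},\qquad
\Lambda=M(D)^{-\binom n2}\Big(\sum_{q\in D}\delta_q\,q\Big),\qquad \dm=\deg\Lambda .
\]
For degrees $d$ and $e$ we write $d'=d-\dm$ and $e'=e-\dm$.

The moduli spaces of $M$-twisted parabolic Higgs bundles with these multiplicities, and the $\mu_n$-gerbe $\hat\alpha$ on the $\on{PGL}_n$-side, are recalled in Section \ref{sec:moduli}. When $g\leq 1$ we assume that the Hitchin base has a good geometric point (Definition \ref{def:good}). This follows from the assumption made in \cite{Shen}, since all points of the open set required there to be non-empty are good. No assumption is needed when $g\geq 2$.

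\begin{theorem}[cf. \cite{Shen} Theorem 1.1]\label{thm:main}
Let $X$ be a complex curve and $L$ a line bundle of degree $d$ on it. Let $\boldsymbol\alpha$ and $\boldsymbol\alpha'$ be weights generic for $d$ and $e$ respectively. Then

(a) $E(\cM^{L,\boldsymbol\alpha}_{\on{SL}_n};u,v)=E_{st}(\cM^{e,\boldsymbol\alpha'}_{\on{PGL}_n},\hat\alpha^{d'};u,v)$;

(b) $E(\cM^{d,\boldsymbol\alpha}_{\on{GL}_n};u,v)=E(\cM^{e,\boldsymbol\alpha'}_{\on{GL}_n};u,v)$.
\end{theorem}

The proof also gives Theorem 1.2 of \cite{Shen}, without the condition $\on{char}k>n$.

\begin{theorem}\label{thm:count}
Let $X$ be defined over a finite field $k$, and let the weights be as above. Then $\#\cM^{d,\boldsymbol\alpha}_{\on{GL}_n}(k)=\#\cM^{e,\boldsymbol\alpha'}_{\on{GL}_n}(k)$.
\end{theorem}

From \cite{GWZ} we keep the idea of integrating over the Hitchin base, where the unwanted fibers cancel because a non-trivial character is integrated over them. We replace the two main steps of \cite{Shen}.

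The first is the comparison of fibers. In \cite{Shen} it uses dual Prym schemes and a duality between torsors and gerbes on commutative group stacks. It also uses three results of Groechenig, Wyss and Ziegler: the Hasse invariant of a gerbe computes its transgression, it is given on a fiber by the Tate pairing, and dual abelian varieties have equal volume. We instead fix an $n$-torsion line bundle $\gamma$ and compare two character sums on $\on{GL}_n$-moduli spaces (Theorem \ref{thm:refined}). Write $\gamma=\cO(G)$ and $nG=\on{div}f$. On a spectral curve, one integrand is the value $f(Z)$ of $f$ on a divisor $Z$. The other is the constant $c$ in a norm equation $f\cdot N(u_0)=c$. Evaluating the equation on $Z$ matches the two. The only duality we need is Lichtenbaum's theorem \cite{Li} that a Brauer class on a $p$-adic curve is detected by closed points, which is a form of Tate duality.

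The second is the construction of gauge forms that are compatible across degrees. In \cite{Shen} it uses the symplectic geometry of bundles with level structure, and Hecke correspondences. We observe that \emph{any} two gauge forms are compatible. Raising the spectral line bundle to a power gives rational maps in both directions between the two moduli spaces, and these force the ratio of the forms to be a unit.

Several ingredients are borrowed. The refinement of the conjecture indexed by $\gamma$ is formulated in \cite{Ha} and proved without parabolic structure in \cite{GWZ,MS}. Lemma \ref{lem:arcs} is the standard local computation of the McKay correspondence \cite{DL,Ya,GWZ}. The Brauer obstruction on Picard varieties is used as an integrand in \cite{COW}. Pulling back a gauge form along a rational map is Batyrev's argument \cite{Ba} when the map is birational. Proposition \ref{prop:spectral} is known \cite{Shen2,SWW,Shen}, and the congruence for $\dm$ in Section \ref{sec:forms} is observed in \cite{Shen}. We include proofs, so that no result of these three papers is assumed.

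\subsection{Structure of the article}
Section \ref{sec:count} recalls the passage from point counts to $E$-polynomials and computes the volume of twisted arcs. Section \ref{sec:curve} proves the integral identity for a single curve. Section \ref{sec:moduli} describes the moduli spaces and the general Hitchin fiber, and Section \ref{sec:forms} treats gauge forms. The theorems are proved in Section \ref{sec:proof}.

\section{$E$-polynomials, point counts and twisted arcs}\label{sec:count}

\subsection{Stringy invariants}
Let a finite abelian group $\Gamma$ killed by $n$ act on a smooth quasi-projective variety $Y$, and fix a primitive $n$-th root of unity $\zeta$. If $\gamma\in\Gamma$ fixes $y$ and has eigenvalues $\zeta^{c_i}$ on $T_yY$, with $0\leq c_i<n$, its fermionic shift is $\on{age}(\gamma,y)=\sum c_i/n$.

Let $\beta$ be a $\mu_n$-gerbe on $[Y/\Gamma]$. The lifts of the automorphism $\gamma$ to the gerbe form a $\mu_n$-torsor on $[Y^\gamma/\Gamma]$, and hence define a rank one local system $\mathcal L_\gamma$. Replacing $\beta$ by $\beta^j$ replaces $\mathcal L_\gamma$ by its $j$-th power. Over $\mathbb C$ and over a finite field $k$ respectively, one sets
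\begin{align*}
E_{st}([Y/\Gamma],\beta;u,v)&=\sum_{\gamma}\ \sum_{\mathcal Z\in\pi_0[Y^\gamma/\Gamma]}E(\mathcal Z,\mathcal L_\gamma;u,v)\,(uv)^{\on{age}(\gamma,\mathcal Z)},\\
\#^\beta_{st}[Y/\Gamma]&=\sum_\gamma\ \sum_{y\in[Y^\gamma/\Gamma](k)/\cong}\frac{\on{Tr}(\on{Fr}_y,\mathcal L_\gamma)}{|\on{Aut}y|}\,|k|^{\on{age}(\gamma,y)}.
\end{align*}
Here $E(\mathcal Z,\mathcal L_\gamma)$ is the $E$-polynomial of $H_c^*(\mathcal Z,\mathcal L_\gamma)$. For trivial $\Gamma$ these are the usual $E$-polynomial and point count. We use the following general consequence of $p$-adic Hodge theory.

\begin{theorem}[\cite{GWZ} Theorem 2.19]\label{thm:katz}
Let $R\subset\mathbb C$ be a finitely generated ring. For $i=1,2$, let $Y_i$ be a smooth $R$-variety with an action of a finite abelian group $\Gamma_i$, and let $\beta_i$ be a $\mu_n$-gerbe on $[Y_i/\Gamma_i]$. If the two twisted stringy point counts agree for every homomorphism from $R$ to a finite field, then the two twisted stringy $E$-polynomials over $\mathbb C$ agree.
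\end{theorem}

\subsection{The volume of twisted arcs}\label{ss:arcs}
Let $k$ be a finite field of characteristic $p$, let $O=W(k)$, and let $F=O[1/p]$. A \emph{gauge form} on a smooth scheme is a nowhere vanishing form $\omega$ of top degree. On a smooth $F$-variety it defines a measure $|\omega|$ on the $F$-points. Nowhere dense subvarieties have measure zero, and Fubini's theorem holds along smooth morphisms (\cite{We}, \cite{GWZ} Section 4).

Suppose that $n$ divides $|k|-1$, so that $\zeta\in O$. Put $O'=O[\varpi]$ and $F'=F(\varpi)$, where $\varpi^n=p$. Let $\tau$ be the generator of $\on{Gal}(F'/F)$ with $\tau\varpi=\zeta^{-1}\varpi$. Since $F'/F$ is totally and tamely ramified, reduction of units identifies the cyclic groups
\[
Q:=F^\times/N_{F'/F}F'^\times=k^\times/k^{\times n}.
\]
Throughout, $\psi:Q\to\mathbb C^\times$ denotes an arbitrary faithful character.

Let $V$ be a smooth quasi-projective $O$-scheme of relative dimension $N$. Let $\gamma$ be an automorphism of $V$ with $\gamma^n=1$, and $\omega$ a $\gamma$-invariant gauge form. Galois descent gives a form $\widetilde V$ of $V_F$ with $\widetilde V(F)=\{x\in V(F'):\tau x=\gamma x\}$, and $\omega$ descends to $\widetilde V$. The set of \emph{twisted arcs} is
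\[
V_\gamma=\{x\in V(O'):\tau x=\gamma x\}\subset\widetilde V(F).
\]

\begin{lemma}\label{lem:arcs}
Reduction maps $V_\gamma$ to $V^\gamma(k)$, and the fiber over $y$ has volume $|k|^{\on{age}(\gamma,y)-N}$.
\end{lemma}

\begin{proof}
The first claim holds because $\tau$ acts trivially on $k$. By averaging, choose \'etale coordinates $z_1,\dots,z_N$ over $O$ which vanish at $y$ and satisfy $z_i\circ\gamma=\zeta^{c_i}z_i$ with $0\le c_i<n$. They identify the $O'$-points reducing to $y$ with $(\varpi O')^N$. The condition $\tau x=\gamma x$ says that $z_i=\varpi^{n-c_i}w_i$ with $w_i\in O$. Since $\omega$ is a unit times $dz_1\wedge\dots\wedge dz_N$, the volume is $\prod_i|\varpi|^{n-c_i}=|k|^{\sum c_i/n-N}$.
\end{proof}

Taking $1$ in place of $n$ gives Weil's formula $\on{vol}V(O)=|k|^{-N}\#V(k)$, for any $k$.

\section{$p$-adic integration on Picard varieties}\label{sec:curve}

We keep the notation of Section \ref{ss:arcs}. Let $C$ be a smooth projective geometrically connected curve over $F$. Let $J^j$ be the degree $j$ component of its Picard scheme, and $J=J^0$. We write $\on{Pic}(C)$ for the group of line bundles on $C$, which may be smaller than $\coprod_jJ^j(F)$.

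\subsection{The norm equation}
Evaluation at closed points followed by corestriction defines a pairing $\on{Br}(C)\times\on{Pic}(C)\to\on{Br}(F)=\mathbb Q/\mathbb Z$. A constant class $b\in\on{Br}(F)$ pairs with a divisor $Z$ to give $b\deg Z$.

\begin{theorem}[\cite{Li} Theorem 4]\label{thm:li}
A class in $\on{Br}(C)$ that pairs trivially with $\on{Pic}(C)$ is zero.
\end{theorem}

We recall a well-known consequence. Let $I$ be the least positive degree of a line bundle on $C$, and $P$ the least positive integer with $J^P(F)\neq\emptyset$. By the theorem, the kernel of $\on{Br}(F)\to\on{Br}(C)$ has order $I$. The exact sequence
\[
0\to\on{Pic}(C)\to\textstyle\coprod_jJ^j(F)\to\on{Br}(F)\to\on{Br}(C)
\]
shows that $\on{Pic}(C)$ has index $I$ in $\coprod_j J^j(F)$. On degrees the index is $I/P$. Therefore
\begin{equation}\label{eq:period}
[J(F):\on{Pic}^0(C)]=P.
\end{equation}

Let $\gamma$ be a line bundle on $C$ with a trivialization of $\gamma^n$. We attach to it two invariants with values in $Q$.

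First, choose a non-zero rational section $\sigma$ of $\gamma$, with divisor $G$. Put $f=\sigma^n\in F(C)^\times$, so that $\on{div}f=nG$. For a divisor $Z=\sum n_zz$ disjoint from $G$, set
\[
\chi_\gamma(Z)=f(Z)=\prod_z N_{F(z)/F}(f(z))^{n_z}\in Q.
\]
The cyclic algebra $B=(F'/F,\tau,f)$ lies in $\on{Br}(C)$, because $f$ is locally a unit times an $n$-th power. Under the embedding $Q\subset\on{Br}(F)$ given by $c\mapsto(F'/F,\tau,c)$, the projection formula identifies $\chi_\gamma$ with pairing against $B$. So $\chi_\gamma$ is a homomorphism $\on{Pic}(C)\to Q$. The formula shows that it is independent of $\sigma$ and multiplicative in $\gamma$, and that $\chi_{\pi^*\gamma}=\chi_\gamma\circ\on{Nm}_\pi$ for a finite map $\pi$ of curves.

Second, let $L$ be a line bundle on $C_{F'}$ admitting an isomorphism $u:\tau L\to L\otimes\gamma$. The composite
\[
u^{[n]}=u\circ\tau u\circ\dots\circ\tau^{n-1}u:\ L\longrightarrow L\otimes\gamma^n=L
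\]
is a scalar. Choose a non-zero rational section $l$ of $L$ and write $u(\tau l)=u_0\,l\otimes\sigma$ with $u_0\in F'(C)^\times$. Then
\begin{equation}\label{eq:norm}
f\cdot N_{F'/F}(u_0)=u^{[n]}.
\end{equation}
In particular $u^{[n]}\in F^\times$. Rescaling $u$ changes it by a norm, so its class $\rho_\gamma(L)\in Q$ depends only on $L$.

\begin{lemma}\label{lem:norm}
(a) For $L$ as above and $Z\in\on{Pic}(C)$, we have $\chi_\gamma(Z)=\rho_\gamma(L)^{\deg Z}$.

(b) If $\chi_\gamma$ is trivial on $\on{Pic}^0(C)$, then some $F'$-point $L$ of the Picard scheme satisfies $\tau L=L\otimes\gamma$.
\end{lemma}

\begin{proof}
(a) Move $Z$ away from the zeros and poles of $f$ and $u_0$, and evaluate (\ref{eq:norm}) on $Z$.

(b) Pairing against $B$ factors through the degree. Since $\mathbb Q/\mathbb Z$ is divisible, it agrees with pairing against a constant class. So $B$ is constant by Theorem \ref{thm:li}. Consider the exact sequence of Galois modules
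\[
0\to\bar F(C)^\times/\bar F^\times\to\on{Div}(C_{\bar F})\to\on{Pic}(C_{\bar F})\to0
\]
and the cocycle $\tau^i\mapsto\gamma^i$, inflated from $\on{Gal}(F'/F)$. Lift it to the cochain $\tau^i\mapsto iG$ for $0\leq i<n$. The coboundary of this cochain sends $(\tau^i,\tau^j)$ to $\on{div}f$ if $i+j\geq n$, and to $0$ otherwise. This is the image of the standard cocycle of $B$, so its class in $H^2(F,\bar F(C)^\times/\bar F^\times)$ is zero. The permutation module $\on{Div}(C_{\bar F})$ has vanishing $H^1$. Hence $\tau^i\mapsto\gamma^i$ is a coboundary, which is the assertion.
\end{proof}

\subsection{The integral identity}
Fix a Haar measure on $J(F)$. Every $J(F)$-torsor inherits a measure from it.

\begin{prop}\label{prop:fiber}
Let $i,j$ be integers. Suppose that every point of $J^i(F)$ comes from a line bundle on $C$, and that every point of $J^j(F')$ comes from a line bundle on $C_{F'}$. Put $T=\{L\in J^j(F'):\tau L=L\otimes\gamma\}$. Then
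\[
\int_{J^i(F)}\psi(\chi_\gamma)=\int_T\psi(\rho_\gamma)^i.
\]
\end{prop}

\begin{proof}
Each of the two domains is either empty or a $J(F)$-torsor.

If both are non-empty, the integrands are equal to the same constant by Lemma \ref{lem:norm}(a). If both are empty there is nothing to prove.

Suppose that only $T$ is empty. A point of $J(F)$ is a difference of two points of $J^i(F)$, so $J(F)=\on{Pic}^0(C)$. Thus $P=1$ by (\ref{eq:period}). Any solution of $\tau L=L\otimes\gamma$ could therefore be translated into degree $j$, so there is no solution. By Lemma \ref{lem:norm}(b), $\chi_\gamma$ is non-trivial on $J(F)$. Hence the left side vanishes.

Suppose that only $J^i(F)$ is empty, so that $P\nmid i$. A point $H$ of $J(F)$ is a difference of two points of $T$, so it is a line bundle on $C_{F'}$ with $\tau H\cong H$. For $L\in T$ we have $\rho_\gamma(L\otimes H)=\rho_\gamma(L)\rho_{\cO}(H)$. Now $\rho_{\cO}(H)=1$ exactly when the isomorphism $\tau H\cong H$ can be rescaled to a descent datum, that is, when $H\in\on{Pic}^0(C)$. By (\ref{eq:period}), the character $\psi(\rho_{\cO})$ of $J(F)$ has order $P$. Its $i$-th power is non-trivial, and hence the right side vanishes.
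\end{proof}

\section{Moduli spaces of parabolic Higgs bundles}\label{sec:moduli}

\subsection{The $\on{GL}_n$-moduli space}\label{ss:gl}
A \emph{parabolic Higgs bundle} consists of a rank $n$ bundle $E$, a map $\phi:E\to E\otimes M(D)$, and a flag $E_q^\bullet$ in each fiber $E_q$, $q\in D$, such that $\dim E_q^i/E_q^{i-1}=m_i^q$ and $\phi_q(E_q^i)\subset E_q^{i-1}$. We denote it simply by $E$. Weights $\boldsymbol\alpha=(\alpha_i^q)$, with $1>\alpha^q_1>\alpha_2^q>\dots\geq0$, define the slope $(\deg E+\sum\alpha_i^qm_i^q)/n$. Stability is tested on $\phi$-invariant subbundles.

As in \cite{Shen}, the weights are \emph{generic} for $d$ if no numerical type of rank strictly between $0$ and $n$, with multiplicities at most $m_i^q$, has the same slope as $(n,d,\boldsymbol m)$. In that case this type is not a proper multiple of another, so
\begin{equation}\label{eq:gcd}
\gcd(d,\Delta)=1,\qquad\text{where }\Delta=\gcd_{q,i}m_i^q.
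\end{equation}
From now on we write $\cM^d=\cM^{d,\boldsymbol\alpha}_{\on{GL}_n}$ and $\cM^e=\cM^{e,\boldsymbol\alpha'}_{\on{GL}_n}$ for the moduli spaces of stable objects, with generic weights. Statements about $\cM^d$ apply equally to $\cM^e$.

We use the following standard facts \cite{Y1,Y2}, over a field, over $O$, or over a smooth $\mathbb Z$-algebra. The scheme $\cM^d$ is quasi-projective, the moduli stack is a $\mathbb G_m$-gerbe over it, and the characteristic polynomial map $h$ is proper. Deformations of $E$ are governed by the complex
\[
\mathcal C=[\,\cP\xrightarrow{[\,\cdot\,,\phi]}\cP^\vee\otimes M\,]
\]
in degrees $0$ and $1$, where $\cP$ is the bundle of endomorphisms of $E$ preserving the flags. The space $\mathbb H^0(\mathcal C)$ consists of the scalars, and $\mathbb H^2(\mathcal C)$ is dual to the space of morphisms $E\to E\otimes K\otimes M^{-1}$ of parabolic Higgs bundles. So $\mathbb H^2(\mathcal C)=0$ if $M\neq K$. If $M=K$, the trace identifies $\mathbb H^2(\mathcal C)$ with $H^1(K)$, and obstructions vanish because they vanish for $(\det E,\on{tr}\phi)$. Thus $\cM^d$ is smooth over the base, of a pure relative dimension $N$ that does not depend on $d$ or the weights.

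\subsection{The general Hitchin fiber}
Fix $q\in D$, a local coordinate $x$ at $q$, and a fiber coordinate $y$ on $M(D)$. Let $\lambda=(\lambda_1\geq\dots\geq\lambda_s)$ be the partition conjugate to $\boldsymbol m^q$. We recall the description of Richardson orbits in type A \cite{He}. An endomorphism lowering a flag of type $\boldsymbol m^q$ has Jordan type $\mu\leq\lambda$ in the dominance order. Forgetting the flag is an isomorphism over the orbit of type $\lambda$.

Let $t_i^q$ be the least $j$ with $\lambda_1+\dots+\lambda_j\geq i$. Any $i$ vectors of a Jordan basis of $\phi_q$ meet at least $t^q_i$ blocks, so the corresponding principal submatrix of $\phi_q$ has corank at least $t_i^q$. The coefficient $a_i$ of the characteristic polynomial $y^n+a_1y^{n-1}+\dots+a_n$ therefore vanishes to order at least $t_i^q$ at $q$, as in \cite{BK}. So we have a proper map to an affine space
\[
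h:\cM^d\to\cA=\bigoplus_{i=1}^nH^0(X,M_i),\qquad M_i=M^i\Big(\sum_q(i-t_i^q)q\Big).
\]
Let $X_a$ be the spectral curve of $a\in\cA$.

\begin{definition}\label{def:good}
A geometric point $a$ is \emph{good} if $X_a$ is integral and, above each $q\in D$, is formally a union of branches
\[
x=\xi_j(y)=c_jy^{\lambda_j}+\cdots\qquad(1\leq j\leq s),
\]
where $c_j\neq0$ and the pairs $(\lambda_j,c_j)$ are distinct.
\end{definition}

Let $b_j$ be the coefficient of $x^j$ in $a_{\lambda_1+\dots+\lambda_j}$, with $b_0=1$. By the Newton polygon, the condition at $q$ says that $b_i+b_{i+1}t+\dots+b_lt^{l-i}$ has $l-i$ distinct non-zero roots for every maximal run $\lambda_{i+1}=\dots=\lambda_l$. Thus each condition in the definition is open in families.

In the rest of this subsection the base is a field of characteristic zero. If $g\geq2$, then $M_i$ is globally generated for $i\geq2$, and good points exist. Indeed, the condition at $q$ holds when $b_j$ is $1$ at the ends of the runs and $0$ elsewhere, and $y^n+a_n$ is irreducible when $a_n$ has a simple zero outside $D$. If $g\leq1$ we assume that good points exist.

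In every genus $M_n$ is then globally generated outside $D$. For $g=0$ this holds because $a_n\neq0$ at a good point. For $g=1$, either $\deg M_n\geq2$ or $M_n$ is given by an effective divisor supported on $D$. By Bertini's theorem, the general $X_a$ is smooth away from $D$. Choose a dense open set $\cA^0\subset\cA$ of good points with this property, over which the normalizations $\pi:\Sigma_a\to X$ of the spectral curves form a smooth projective family $\Sigma$.

\begin{prop}\label{prop:spectral}
(a) We have $\det\pi_*L=\on{Nm}_\pi(L)\otimes\Lambda$ for every line bundle $L$ on $\Sigma_a$.

(b) Push-forward gives an isomorphism $\on{Pic}^{d'}(\Sigma/\cA^0)\cong h^{-1}(\cA^0)\subset\cM^d$.

(c) There is a line bundle of relative degree $\Delta$ on $\Sigma$.
\end{prop}

\begin{proof}
(a) The push-forward of $\cO_{X_a}$ is $\bigoplus_{i=0}^{n-1}M(D)^{-i}$. Its colength in $\pi_*\cO_{\Sigma_a}$ at $q$ is the sum of the intersection numbers of the branches, which is $\sum_{i<j}\min(\lambda_i,\lambda_j)=\delta_q$. So $\det\pi_*\cO_{\Sigma_a}=\Lambda$, and (a) follows.

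(b) First work over an algebraically closed field $\kappa$. Without flags, Higgs bundles with characteristic polynomial $a$ correspond to torsion-free sheaves of rank one on $X_a$ (\cite{BNR} Proposition 3.6). They have no proper non-zero invariant subbundles, so stability is automatic. For $E=\pi_*L$ the residue $\phi_q$ has type $\lambda$, so there is a unique compatible flag, and it varies algebraically. This defines an injective morphism $\on{Pic}^{d'}(\Sigma/\cA^0)\to h^{-1}(\cA^0)$. Both varieties are smooth and the characteristic is zero, so it suffices to prove surjectivity.

We argue as in the Hodge--Newton decomposition \cite{Ka}. For $E\in h^{-1}(a)$, the completed stalk $\hat E$ at $q$ is a free $\kappa[[y]]$-module of rank $s$ on which $x$ acts with eigenvalues $\xi_j(y)$. The elementary divisors of $x$ are $y^{\mu_1},\dots,y^{\mu_s}$, where $\mu\leq\lambda$ is the Jordan type of $\phi_q$. Dominance gives $\mu_s\geq\lambda_s$, so $x/y^{\lambda_s}$ preserves $\hat E$. Modulo $y$, this operator has $c_s$ as a simple eigenvalue. The $\xi_s$-eigenline therefore splits off with an $x$-stable complement, and $\mu_s=\lambda_s$. The same argument applies to the complement. By induction, $\hat E$ is the sum of its eigenlines. This says that $E$ comes from a line bundle on $\Sigma_a$.

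(c) On the generic fiber of $\Sigma$, the points above $q$ with ramification index at least $j$ form a divisor of degree $\#\{i:\lambda_i\geq j\}$. As $q$ and $j$ vary, these degrees include all the $m_i^q$. Take the closure in $\Sigma$ of a suitable integer combination.
\end{proof}

We also have to exclude components of $\cM^d$ lying over the complement of $\cA^0$. As usual, this follows from a bound on the nilpotent cone (compare \cite{CL}).

\begin{lemma}\label{lem:dense}
The open set $h^{-1}(\cA^0)$ is dense in $\cM^d$.
\end{lemma}

\begin{proof}
We may assume the field algebraically closed. By Proposition \ref{prop:spectral}, $\Sigma_a$ has genus $g_\Sigma=1+n(g-1)-\dm$, and $N=\dim\cA+g_\Sigma$. Let $\mathbb G_m$ act by scaling $\phi$. The image in $\cA$ of a component of $\cM^d$ is closed and $\mathbb G_m$-stable, so it contains $0$. To see that this image is all of $\cA$, it is enough to show that $\dim h^{-1}(0)\leq g_\Sigma$.

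Since $h^{-1}(0)$ is proper, its points have limits as $t\to\infty$. By \cite{BB}, it suffices to bound by $g_\Sigma$ the dimension of the non-positive weight part of the tangent space at each fixed point. A fixed point has a grading $E=\bigoplus E_i$, compatible with the flags, for which $\phi$ has degree one \cite{Si}. This grades $\cP$. The part in question is $\mathbb H^1$ of the summand $[\cP_{\geq0}\to(\cP_{<0})^\vee\otimes M]$ of $\mathcal C$. The scalars lie in $\cP_0$, so this summand has one-dimensional $\mathbb H^0$ and zero $\mathbb H^2$. By Riemann--Roch, its $\mathbb H^1$ has dimension
\[
1-\chi(\cP)+(\deg M-2g+2)\on{rk}\cP_{<0}.
\]
Now $-\chi(\cP)=n^2(g-1)+\sum_q\big(\binom n2-\delta_q\big)$ and $\on{rk}\cP_{<0}\leq\binom n2$. Substituting gives the bound $g_\Sigma$.
\end{proof}

\subsection{The spaces for $\on{SL}_n$ and $\on{PGL}_n$}\label{ss:sl}
Assume that $n$ is invertible on the base and that $\Gamma=\on{Jac}(X)[n]$ is constant. Fix $q_1\in D$. We regard each $\gamma\in\Gamma$ as a line bundle trivialized at $q_1$, which determines a trivialization of $\gamma^n$.

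The space $\cM^L_{\on{SL}_n}$ is the fiber of $(\det,\on{tr})$ over $(L,0)$ in the $\on{GL}_n$-moduli space. The group $\Gamma$ acts on it by tensor product, and $\cM^{\deg L}_{\on{PGL}_n}=[\cM^L_{\on{SL}_n}/\Gamma]$. Objects equipped with an isomorphism $\det E\cong L$ form a $\Gamma$-equivariant $\mu_n$-gerbe over $\cM^L_{\on{SL}_n}$, which descends to the gerbe $\hat\alpha$. At a point $E$ fixed by $\gamma$, the lifts of $\gamma$ to this gerbe form the $\mu_n$-torsor
\begin{equation}\label{eq:torsor}
\{\,u:E\xrightarrow{\sim}E\otimes\gamma\ :\ \det u=1\,\}.
\end{equation}
Over $\mathbb C$ these data depend only on $\deg L$, as one sees by tensoring with a line bundle of degree zero. We may therefore use the determinants $L_d=\Lambda(d'q_1)$ and $L_e=\Lambda(e'q_1)$.

The connected group $\cG=\on{Jac}(X)\times H^0(X,M)$ acts on $\cM^d$ by tensoring $E$ and adding a scalar to $\phi$. Taking determinant and trace shows that, over a field,
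\begin{equation}\label{eq:induced}
\cM^d=(\cM^{L_d}_{\on{SL}_n}\times\cG)/\Gamma .
\end{equation}

\section{Gauge forms on the moduli spaces}\label{sec:forms}

In this section $(X,D,M)$ is defined over $O=W(k)$, for any finite field $k$, and $\cA_F$ has a good geometric point. We choose $\cA^0\subset\cA_F$ as above and put $\cA^\flat=\cA(O)\cap\cA^0(F)$.

\subsection{Existence}

\begin{lemma}\label{lem:gauge}
The $O$-scheme $\cM^d$ has a gauge form $\omega_d$. Every gauge form is invariant under tensoring with a line bundle $\gamma$ of degree zero on $X$.
\end{lemma}

\begin{proof}
It suffices to trivialize the canonical bundle after pulling it back to the moduli stack, which is a $\mathbb G_m$-gerbe. There $\mathbb H^0(\mathcal C)$ and $\mathbb H^2(\mathcal C)$ are trivial bundles, so the pull-back is
\[
\det R\Gamma(\cP)\otimes\det R\Gamma(\cP^\vee\otimes M)^{-1}.
\]
With $K$ in place of $M$ this is trivial by Serre duality. Write $M=K(D_1-D_2)$, with $D_1,D_2$ effective, flat over $O$ and disjoint from $D$. Line bundles on the semilocal schemes $D_i$ are trivial. So passing from $K$ to $M$ changes the expression by the lines $\det R\Gamma(D_i,\mathcal End\,E)^{\pm1}$. These are trivial, being norms of the trivial bundle $\det\mathcal End\,E$.

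Over $\cA^0$, tensoring with $\gamma$ is a translation on each fiber of $h$. Top forms on abelian varieties are translation invariant, so $\gamma$ preserves $\omega_d$ on $h^{-1}(\cA^0)$. This set is dense by Lemma \ref{lem:dense}.
\end{proof}

\subsection{Change of degree}
Fix gauge forms $\omega_d$, $\omega_e$ and $\omega_{\cA}$ over $O$. For $a\in\cA^0$, the fiber $h^{-1}(a)$ is a torsor under the Jacobian $J_a$ of $\Sigma_a$. The relative form $\omega_d/h^*\omega_{\cA}$ on this fiber corresponds to an invariant form $\eta_d(a)$ on $J_a$. Define $\eta_e(a)$ in the same way.

\begin{prop}\label{prop:compare}
For $a\in\cA^\flat$, the Haar measures $|\eta_d(a)|$ and $|\eta_e(a)|$ on $J_a(F)$ are equal. Moreover, $J_a^{d'}(F)$ is empty if and only if $J_a^{e'}(F)$ is empty.
\end{prop}

\begin{proof}
By (\ref{eq:gcd}) there is an integer $r$ prime to $2p$ with $rd\equiv e\pmod\Delta$. Since $\Delta$ divides $n$ and all the $m_i^q$, it divides $2\dm$. As $r$ is odd, it follows that $rd'\equiv e'\pmod\Delta$. By Proposition \ref{prop:spectral}(c) there is a line bundle $H$ of relative degree $e'-rd'$ on $\Sigma$. The formula
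\[
\theta(L)=L^r\otimes H
\]
defines a map $\theta$ from $\cM^d$ to $\cM^e$ over $\cA^0$. In particular, if $J_a^{d'}$ has an $F$-point then so does $J_a^{e'}$.

Write $\eta_e=w\,\eta_d$, where $w$ is a unit on $\cA^0$. Multiplication by $r$ scales top forms on $J_a$ by $r^{g_\Sigma}$, so
\[
\theta^*\omega_e=r^{g_\Sigma}\,(w\circ h)\,\omega_d .
\]
The $O$-scheme $\cM^d$ is regular, $h^{-1}(\cA^0)$ is dense in it, and $\cM^e\to\cA$ is proper. So $\theta$ extends to the complement of a closed subset of codimension at least two. Since $r\in O^\times$, the function $w\circ h$ is regular on that complement, and hence on all of $\cM^d$.

For $a\in\cA^\flat$, take a point of $h^{-1}(a)$ over a finite extension of $F$. It is an integral point because $h$ is proper, so $|w(a)|\leq1$. Exchanging $d$ and $e$ gives $|w(a)|\geq1$, as well as the converse statement on $F$-points.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

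\subsection{Topological mirror symmetry}
Keep the setting of Section \ref{sec:forms}. Assume also that $n^2$ divides $|k|-1$ and that $\Gamma$ is constant over $O$.

For $\gamma\in\Gamma$, Section \ref{sec:curve} gives a homomorphism $\chi_\gamma:\on{Pic}(X_F)\to Q$, which is trivial on $\cO(q_1)$ by our choice of trivialization. It factors through the reduction map onto $\on{Pic}(X_k)$, whose kernel is a pro-$p$ group. For $E\in(\cM^e)^\gamma(k)$, choose an isomorphism $u:E\to E\otimes\gamma$ over $k$. Let $\bar\rho_\gamma(E)\in Q$ be the class of the scalar $u^n$.

\begin{theorem}\label{thm:refined}
For every $\gamma\in\Gamma$ and every faithful character $\psi$ of $Q$,
\[
\sum_{E\in\cM^d(k)}\psi\big(\chi_\gamma(\det E\otimes\Lambda^{-1})\big)
=\sum_{E\in(\cM^e)^\gamma(k)}|k|^{\on{age}(\gamma,E)}\,\psi\big(\bar\rho_\gamma(E)\big)^{d'} .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:arcs} and \ref{lem:gauge}, the two sides divided by $|k|^N$ are
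\[
\int_{\cM^d(O)}\psi\big(\chi_\gamma(\det E_k\otimes\Lambda^{-1})\big)\,|\omega_d|
\qquad\text{and}\qquad
\int_{(\cM^e)_\gamma}\psi\big(\bar\rho_\gamma(E_k)\big)^{d'}\,|\omega_e|,
\]
where $E_k$ is the reduction of $E$. Both domains map to $\cA(O)$, since $h$ is $\gamma$-invariant. By Lemma \ref{lem:dense} and Fubini's theorem, it suffices to compare the integrals over the fibers above each $a\in\cA^\flat$. We apply Proposition \ref{prop:fiber} to $C=\Sigma_a$ and $\pi^*\gamma$, with $i=d'$ and $j=e'$.

By properness and Proposition \ref{prop:spectral}(b), the two fibers are $J_a^{d'}(F)$ and $T$. By Proposition \ref{prop:compare}, their measures come from the same Haar measure on $J_a(F)$. Points of $J_a^{d'}(F)$ and $J_a^{e'}(F')$ extend to points of $\cM^d(O)$ and $\cM^e(O')$. These lift to the moduli stacks because $\on{Br}(O)=\on{Br}(O')=0$. The spectral sheaves of the lifts are the line bundles required in Proposition \ref{prop:fiber}.

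It remains to identify the integrands. For the first, Proposition \ref{prop:spectral}(a) gives
\[
\chi_\gamma(\det\pi_*L\otimes\Lambda^{-1})=\chi_\gamma(\on{Nm}_\pi L)=\chi_{\pi^*\gamma}(L).
\]
For the second, let $E$ be the family over $O'$ extending $\pi_*L$, where $L\in T$. The families $\tau E$ and $E\otimes\gamma$ define the same point of $\cM^e(O')$. Since $\on{Pic}(O')=0$, there is an isomorphism $u:\tau E\to E\otimes\gamma$ over $O'$. The scalar $u^{[n]}\in O^\times$ represents $\rho_{\pi^*\gamma}(L)$. As $\tau$ acts trivially on $k$, it reduces to $(u_k)^n$. Thus $\rho_{\pi^*\gamma}(L)=\bar\rho_\gamma(E_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Spread out $(X,D,M)$ and a good point over a finitely generated ring $R\subset\mathbb C$. After enlarging and localizing $R$, we may assume that it is smooth over $\mathbb Z$ and contains $1/n$ and the $n^2$-th roots of unity, that $\Gamma$ is constant, and that the point is good in every fiber. By smoothness, any homomorphism from $R$ to a finite field $k$ lifts to $W(k)$. So Theorem \ref{thm:refined} applies. We sum its identity over $\gamma\in\Gamma$ and divide by $|\cG(k)|$.

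\emph{The left side.} The homomorphism $\gamma\mapsto\psi\circ\chi_\gamma$ from $\Gamma$ to the characters of $\on{Jac}(X)(k)/n$ is injective. Indeed, if $\gamma$ is in its kernel, Lemma \ref{lem:norm}(b) for $X_F$ gives a solution of $\tau L=L\otimes\gamma$, and reducing modulo $\varpi$ gives $\gamma=1$. Both groups have order $|\Gamma|$, so it is bijective. Also $\chi_\gamma(\Lambda)=\chi_\gamma(L_d)$. By orthogonality of characters,
\[
\sum_\gamma\psi\big(\chi_\gamma(\det E\otimes\Lambda^{-1})\big)=\#\{H\in\on{Jac}(X)(k):H^n=\det E\otimes L_d^{-1}\}.
\]
This is the number of $k$-points of $\cM^{L_d}_{\on{SL}_n}\times\cG$ above $E$ in (\ref{eq:induced}). So the left side becomes $\#\cM^{L_d}_{\on{SL}_n}(k)$.

\emph{The right side.} By (\ref{eq:induced}) we have $[(\cM^e)^\gamma/\cG]=[(\cM^{L_e}_{\on{SL}_n})^\gamma/\Gamma]$, with the same fermionic shifts. By Lang's theorem, the $k$-points of this stack form the quotient groupoid of $(\cM^e)^\gamma(k)$ by $\cG(k)$. Formula (\ref{eq:torsor}) defines a $\cG$-equivariant torsor on all of $(\cM^e)^\gamma$, which descends to the torsor attached to $\hat\alpha$.

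If $u:E\to E\otimes\gamma$ is defined over $k$, the fiber of this torsor at $E$ is the set of $n$-th roots of $(\det u)^{-1}$. By Kummer theory, the trace of Frobenius on $\mathcal L_\gamma$ is $\psi(\det u)$ for a faithful character $\psi$ independent of $\gamma$ and $E$. We use this $\psi$. Taking the determinant of the scalar $u^n$ shows that $\det u/u^n\in\mu_n$, and $\mu_n\subset k^{\times n}$. Hence $\psi(\det u)=\psi(\bar\rho_\gamma(E))$. So the right side becomes the stringy point count of $\cM^e_{\on{PGL}_n}$ twisted by $\hat\alpha^{d'}$.

The two counts agree for every $R\to k$, and Theorem \ref{thm:katz} gives the result.
\end{proof}

\subsection{Independence of the degree}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and Theorem \ref{thm:count}]
In the setting of Section \ref{sec:forms}, Weil's formula, Lemma \ref{lem:dense} and Fubini's theorem give
\[
|k|^{-N}\#\cM^d(k)=\int_{\cA^\flat}\on{vol}\big(J_a^{d'}(F)\big)\,|\omega_{\cA}|.
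\]
By Proposition \ref{prop:compare}, the integrand is unchanged when $d$ is replaced by $e$. So $\#\cM^d(k)=\#\cM^e(k)$. Theorem \ref{thm:main}(b) follows from Theorem \ref{thm:katz}, with $R$ as above.

For Theorem \ref{thm:count}, lift $(X,D,M)$ from $k$ to $W(k)$, taking the canonical bundle as the lift of $M$ if $M=K$. There are no obstructions, since $X$ is a curve. It remains to see that $\cA_F$ has a good geometric point. This is automatic if $g\geq2$. If $g=0$, the formation of $H^0(X,M_i)$ commutes with reduction. The same holds if $g=1$, because each $M_i$ is trivial or has positive degree. In these cases the good locus is open in the affine space $\cA$ over $O$ and meets the special fiber by assumption. It therefore meets the generic fiber.
\end{proof}

\end{document}
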